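# Streaming periodicity: optimal space for mismatches and wildcards, and one pass for edits

Claude

*Autonomous unpublished manuscript*

**Abstract.** An integer $p$ is a $k$-mismatch period of a string of length $n$ if the string and its shift by $p$ disagree in at most $k$ positions. El Ghazi and Starikovskaya [ISAAC 2025] compute all such $p\le n/2$ in a stream using $O(k^2\log^3 n)$ bits. We reduce the space to $O(k\log^2 n)$ for every $k$, and to $O(k\log n)$ for $k\ge\log^{11}n$. The second bound is optimal for $k\le n^{1-\varepsilon}$. Extending the range to $p\le n/2+\Delta$ costs an additional $\Theta(\Delta\log\sigma)$ bits, where $\sigma$ is the alphabet size. The same upper bounds hold for strings with $k$ wildcards. We also compute $k$-edit periods in one pass and $\tilde O(k^2)$ space. The previous algorithm needed two passes and $\tilde O(k^4)$ space, and the existence of a one-pass algorithm was an open question.

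## 1 Introduction

We study the detection of approximate periods in a string that can be read only once. A string of length $n$ has period $p$ if it agrees with its own shift by $p$ positions. Measured data seldom repeats perfectly, so one tolerates $k$ errors, which may be mismatches, wildcards, or edits. In the streaming model, the characters arrive one by one and all memory is charged to the algorithm. We count space in bits, and $\tilde O$ hides factors polylogarithmic in $n$.

Ergün, Jowhari, and Sağlam [EJS10] detect exact periods in $O(\log^2 n)$ space. Ergün, Grigorescu, Sadeqi Azer, and Zhou [EGAZ17] introduced $k$-mismatch periods. They proved that finding all of them takes $\Omega(n)$ space, and that finding those up to $n/2$ takes $\Omega(k\log n)$ space when $k=o(\sqrt n)$. They also claimed an upper bound of $O(k^4\log^9 n)$, whose proof is disputed in [ES25]. For strings with $k$ wildcards, the same authors [EGAZ20] obtained $\tilde O(k^3)$ space under a restriction on the wildcard positions.

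The best previous bounds are due to El Ghazi and Starikovskaya [ES25]. They find the $k$-mismatch periods up to $n/2+\Delta$ in $O(nk\log^5 n)$ time and $O(k^2\log^3 n+\Delta k\log n)$ space, and they derive a corresponding result for wildcards. They also compute $k$-edit periods in two passes, $\tilde O(nk^2)$ time, and $\tilde O(k^4)$ space, and ask whether one pass suffices.

**Our results.** Our main result (Theorem 2.1) computes the $k$-mismatch periods up to $n/2+\Delta$ in $O(nk\log^4 n)$ time and
$$O\big(\min\{k\log^2 n,\ k\log n+\log^{12}n\}+\Delta\log\sigma\big)$$
space. Theorem 2.2 gives a lower bound of $\Omega(k\log(\sigma n/k)+\Delta\log\sigma)$. For $\log^{11}n\le k\le n^{1-\varepsilon}$ and every $\Delta$, the space complexity is therefore $\Theta(k\log n+\Delta\log\sigma)$. For smaller $k$, we leave a gap of a factor of at most $\log n$.

The result carries over to wildcards (Theorem 2.3). Finally, we answer the question of [ES25] by computing $k$-edit periods in one pass, $\tilde O(nk^2)$ time, and $\tilde O(k^2)$ space (Theorem 2.4). We do not know whether this last bound is optimal.

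**Related work.** Streaming pattern matching originates in [PP09]. Clifford, Kociumaka, and Porat [CKP19] solve it with $k$ mismatches in $O(k\log^2 n)$ space, and their sketch and their encoding of overlapping occurrences are our main tools. Chan et al. [CGKKP20] solve an approximate version in $\tilde O(\sqrt k)$ space, using multi-stream dictionary matching [GKP18]; see [Uzn26] for recent progress. With $k$ edits, the best space bound we know of is $\tilde O(k^2)$ [BK23b]. Bathie, Kociumaka, and Starikovskaya [BKS23] recognise prefixes that are close to squares, in $O(k\log^2 n)$ space for mismatches and $\tilde O(k^2)$ space for edits.

## 2 Results and technical overview

We use the word-RAM model. As in earlier work, the length $n$ of the input $T$ is known in advance. The alphabet has size $2\le\sigma\le n^{O(1)}$, and $1\le k\le n$. The output is write-only. "W.h.p." means with probability at least $1-n^{-c}$, for any desired constant $c$.

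**Notations and terminology.** Strings are indexed from $0$, and $X[i..j)=X[i]\cdots X[j-1]$. *Time $t$* is the moment when $t$ characters of a stream have been read. We write $\mathsf{hd}$ and $\mathsf{ed}$ for the Hamming and edit distances. The *mismatch information* of two strings of equal length lists the positions where they differ, together with both characters. A pattern $P$ has an *$h$-mismatch occurrence* at position $p$ of $X$ if $\mathsf{hd}(P,X[p..p+|P|))\le h$.

### 2.1 $k$-mismatch periods

For $p\ge1$, let
$$\mathsf{MI}_p(X)=\{(i,X[i-p],X[i]) : p\le i<|X|,\ X[i-p]\ne X[i]\}.$$
We call $p$ an *$h$-mismatch period*, or *$h$-period*, of $X$ if $|\mathsf{MI}_p(X)|\le h$. The shift that we call $p$ is called $p+1$ in [ES25].

**Theorem 2.1.** *Let $0\le\Delta\le n/2$. There is a one-pass algorithm that outputs every $k$-mismatch period $p\le n/2+\Delta$ of $T$, together with $\mathsf{MI}_p(T)$. It uses $O(nk\log^4 n)$ time and $O(\min\{k\log^2 n,\ k\log n+\log^{12}n\}+\Delta\log\sigma)$ space, and is correct w.h.p.*

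As in [EGAZ17, ES25], we select candidate periods by finding approximate occurrences of prefixes of $T$, and we test them using sketches of prefixes. The algorithm of [ES25] stores up to $\Theta(k)$ sketches of $\Theta(k\log n)$ bits at each of $\Theta(\log n)$ scales. Three changes leave us with $O(1)$ sketches at a time.

First, nearby candidates differ by approximate periods, so the encoding of [CKP19] lets one sketch stand for all of them. The difficulty is to build this encoding in a stream, where an approximate period can break down while we are using it. We show that the *smallest* one cannot break down abruptly unless all of them do (Claim 3.9).

Second, we test $p$ without the sketch of $T[0..p)$ (Lemma 3.7). As a result, only $O(1)$ scales need sketches at the same time.

Third, selecting candidates requires only a constant-factor estimate of the Hamming distance. Sampling provides one in $\tilde O(k^{2/3})$ space (Lemma 3.6).

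The proof is in Section 3. Appendix B proves the following lower bound.

**Theorem 2.2.** *Let $n$ be even and $k\le n/8$. A one-pass algorithm that lists the $k$-mismatch periods $p\le n/2+\Delta$ with error probability at most $1/n$ needs $\Omega(k\log(\sigma n/k)+\Delta\log\sigma)$ space.*

Wildcards are handled by the reduction of [ES25].

**Theorem 2.3.** *If $T$ contains at most $k$ wildcards, its periods $p\le n/2+\Delta$ can be computed w.h.p. within the bounds of Theorem 2.1.*

*Proof.* Treat the wildcard as an ordinary character. Each wildcard takes part in at most two comparisons, so every period is a $2k$-mismatch period. Apply Theorem 2.1, and keep those $p$ for which every triple in $\mathsf{MI}_p(T)$ contains a wildcard. ∎

### 2.2 $k$-edit periods

We call $p\ge1$ a *$k$-edit period* of $T$ if $\mathsf{ed}(T[0..i),T[p..n))\le k$ for some $i$.

**Theorem 2.4.** *There is a one-pass algorithm that outputs all $k$-edit periods $p\le n/2$ of $T$ in $\tilde O(nk^2)$ time and $\tilde O(k^2)$ space, and is correct w.h.p.*

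Following [ES25], we use the decomposition of Bhattacharya and Koucký [BK23a] to turn edits into mismatches between blocks. The first pass in [ES25] serves only to count the blocks. We avoid it by using block lengths to estimate, for each candidate, where its comparison will end. The proof is in Section 4. It uses two known facts about straight-line programs (SLPs).

**Fact 2.5** ([BK23a]; [ES25, Section 2.2.1]). *There is a randomised streaming algorithm, using $\tilde O(k)$ space and $\tilde O(k)$ time per character, that outputs SLPs $G_0,\dots,G_{m-1}$ from left to right. W.h.p., each has size $\tilde O(k)$, and their expansions are non-empty strings $B_0,\dots,B_{m-1}$ with $T=B_0\cdots B_{m-1}$. For fixed $i,p$ with $\mathsf{ed}(T[0..i),T[p..n))\le k$, with probability at least $2/3$ there is an integer $s\ge0$ such that:*

1. *$T[0..i)=B_0\cdots B_{m-s-2}B'$ for a prefix $B'$ of $B_{m-s-1}$, and $T[p..n)=B''B_{s+1}\cdots B_{m-1}$ for a suffix $B''$ of $B_s$;*
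2. *$G_x\ne G_{x+s}$ for at most $k+2$ indices $x$;*
3. *if $m-s\ge2$, then*
$$\mathsf{ed}(T[0..i),T[p..n))=\mathsf{ed}(B_0,B'')+\sum_{x=1}^{m-s-2}\mathsf{ed}(B_x,B_{x+s})+\mathsf{ed}(B',B_{m-1}).\tag{1}$$

**Fact 2.6** ([LV88, I17]). *SLPs of total size $g$ can be preprocessed in $\tilde O(g)$ time and space for the following queries. Given substrings $U,V$ of their expansions and $j\ge1$, list in $\tilde O(j^2)$ time all prefixes (or all suffixes) of $V$ within edit distance $j$ of $U$, with their distances.*

## 3 Proof of Theorem 2.1

We assume $1000k\le n$. Otherwise we store $T$ and compare all shifts directly.

### 3.1 Tools for the Hamming distance

The following statements are immediate from the definitions and the triangle inequality.

**Observation 3.1.**

1. *An $h$-period of a string is an $h$-period of each of its substrings.*
2. *If $\mathsf{hd}(X,Y)\le h'$, then every $h$-period of $X$ is an $(h+2h')$-period of $Y$.*
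3. *If $P$ has $h$-mismatch occurrences at positions $p<p'$ of $X$, then $p'-p$ is a $2h$-period of both $P$ and $X[p..p'+|P|)$. The mismatch information of the two occurrences determines $\mathsf{MI}_{p'-p}(P)$.*

**Fact 3.2** ([CKP19, Section 2]). *Strings $U$ of length at most $n$ have randomised $O(k\log n)$-bit sketches $\mathsf{sk}(U)$ that support the following operations in $O(k\log n)$ space, correctly w.h.p.*

1. *Given $\mathsf{sk}(U)$ and $\mathsf{sk}(V)$, decide whether $\mathsf{hd}(U,V)\le1000k$, and if so return the mismatch information, in $O(k\log^3 n)$ time.*
2. *Compute one of $\mathsf{sk}(U),\mathsf{sk}(V),\mathsf{sk}(UV)$ from the other two, or $\mathsf{sk}(U)$ from $\mathsf{sk}(U^j)$ and $j$, in $O(k\log n)$ time.*
3. *Append a character, or apply $O(k)$ substitutions given with their old and new characters, in $O(k\log^2 n)$ time.*

We write $\Phi_X(t)=\mathsf{sk}(X[0..t))$, and omit $X$ when it is clear. We always maintain the sketch of the prefix read so far.

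A residue class modulo $d$ is *constant* in $X$ if all its positions carry the same character. An *index of $X$ modulo $d$* is an $O(k\log n)$-bit data structure that answers the following query in $O(\log n)$ time: given $i$, return $X[i]$ if the class of $i$ is not constant, and $\#$ otherwise. A *summary of $X$ modulo $d$* is an index together with $\Phi_X(d)$.

**Fact 3.3** ([CKP19, Section 4]). *Let $h=O(k)$, and let $\mathcal P$ be a growing set of $h$-periods of $X$, each at most $|X|/4$. An index of $X$ modulo $\gcd\mathcal P$ can be maintained in $O(k\log n)$ space. Inserting $p$ takes $O(k\log n)$ time, given $\mathsf{MI}_p(X)$.*

**Lemma 3.4.** *Let $\rho\le v\le|X|$ be an $O(k)$-period of $X$ that is divisible by $d$. An index of $X[0..v)$ modulo $d$ and $\mathsf{MI}_\rho(X)$ give an index of $X$ modulo $d$ in $O(k\log n)$ time.*

*Proof.* Sort the triples by class modulo $\rho$, and separately by class modulo $d$, breaking ties by position. Consider a query $i$. If there is a triple in the class of $i$ modulo $\rho$, the nearest one reveals $X[i]$. Otherwise $X[i]=X[i\bmod\rho]$, and we query the old index at $i\bmod\rho$.

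If the old index returns a character, we return it. If it returns $\#$, the class of $i$ modulo $d$ carries only the character $X[i]$ in $X[0..v)$. If this class contains no triple, it is constant in $X$. Otherwise its leftmost triple $(j,X[j-\rho],X[j])$ satisfies $X[j-\rho]=X[j\bmod\rho]=X[i]$. ∎

**Lemma 3.5.** *Suppose that we have an index of $X$ modulo $d$, where $|X|\ge2d$.*

1. *From $\Phi_X(y)$, for a positive multiple $y$ of $d$, we obtain a summary in $O((|X|+k)\log^2 n)$ time.*
2. *From a summary and any $\Phi_X(x)$, we can set up a* cursor *in the same time. A cursor takes $O(k\log n)$ bits, holds $\Phi_X(x)$, and changes $x$ by $\pm d$ within $[0..|X|]$ in $O((d+k)\log^2 n)$ time.*

*Proof.* Consider two substrings of length $\ell$ whose starting positions are congruent modulo $d$. The index lists their mismatch information. By Fact 3.2(3), we can therefore convert the sketch of one into the sketch of the other in $O((\ell+k)\log^2 n)$ time. For item 1, convert $X[0..y)$ into $X[0..d)^{y/d}$ in the same way, and apply Fact 3.2(2).

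A cursor stores $\Phi(x)$ and the sketch of a length-$d$ substring that starts or ends at $x$. A move takes at most one conversion between adjacent length-$d$ substrings. To set up the cursor when $x\ge d$, convert $X[d..x)$ into $X[0..x-d)$. When $x<d$, convert $X[0..x)$ into $X[d..x+d)$. ∎

The next lemma is proved in Appendix A.

**Lemma 3.6.** *Let $X$ be a stream and $k\le h\le18k$. Let $\mathcal L$ be a set of lengths with $O(1)$ elements in each range $[2^j..2^{j+1})$, where each $L\in\mathcal L$ is revealed by time $L$. There is an algorithm, the* filter with threshold $h$, *that at time $p+L$ accepts or rejects $p$ for length $L$, for all $p\ge1$ and $L\in\mathcal L$. W.h.p., it accepts every $h$-mismatch occurrence of $X[0..L)$, and it accepts only $8h$-mismatch occurrences. It takes $O(k\log^4 n)$ amortised time per character, and has two implementations.*

- *(a) The first uses $O(k\log^2 n)$ space. It accepts exactly the $h$-mismatch occurrences, and supplies $\Phi(p)$ and the mismatch information with each.*
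- *(b) The second, for $k\ge\log^8 n$, uses $O(k^{2/3}\log^{14/3}n)$ space.*

We describe our algorithms as if sketches and filters never err. Section 3.5 bounds the error probability.

### 3.2 Structure of the algorithm

**Lemma 3.7.** *Let $h\le500k$, $1\le p\le t=|X|$, and $x=p\lfloor t/p\rfloor$. Given $\Phi(t-p)$, $\Phi(x)$, and $\Phi(t)$, we can decide in $O(k\log^3 n)$ time whether $p$ is an $h$-period of $X$. If it is, we also obtain $\mathsf{MI}_p(X)$ and $\Phi(p)$.*

*Proof.* Let $R=X[x..t)\,X[t-p..x)$. It has length $p$, and $R[i]$ is the last character of $X$ in the class of $i$ modulo $p$. Use the sketches to compare $X$ with $R\,X[0..t-p)$.

The mismatches at positions $i\ge p$ form $\mathsf{MI}_p(X)$. Each mismatch at a position $i<p$ lies in a different non-constant class, and there are at most $|\mathsf{MI}_p(X)|$ such classes. So if $p$ is an $h$-period, there are at most $2h$ mismatches, and we recover all of them. Those at positions below $p$ convert $\mathsf{sk}(R)$ into $\Phi(p)$. ∎

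Let $u=\lceil n/2\rceil$ and $w_0=\lfloor n/11\rfloor$. We store $\Phi_T(u)$ and run three filters, shared by all subroutines. Two run on $T$, with thresholds $k$ and $16k$. The third runs on $T[u..n)$, with threshold $18k$.

Section 3.3 handles the periods $p\le w_0$. Section 3.4 collects the sketches that Lemma 3.7 needs for $w_0<p\le n/2$. For $n/2<p\le n/2+\Delta$, the lemma needs $\Phi(p)$ and $\Phi(n-p)$. We store the characters within distance $\Delta+1$ of $n/2$ and the sketch of the prefix preceding them. As $p$ increases, we update the two sketches by appending and removing one character. This takes $O(\Delta\log\sigma+k\log n)$ space.

### 3.3 The algorithm for short periods

The following lemma is the core of both our algorithms. In it, a period is *short* if it lies in $[1..w]$.

**Lemma 3.8.** *Let $X$ be a stream and $w\ge1$. Suppose that a filter on $X$ with threshold $h$ and lengths $4w,5w$ is available. There is an algorithm, the* tracker with width $w$ and threshold $h$, *that is either alive or dead at each time $t\ge10w$, and stays dead once it dies. It satisfies the following.*

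1. *If it is dead at time $t$, then $X[0..t)$ has no short $h$-period.*
2. *If it is alive at time $t$, it knows a* modulus *$d\le w$, independent of $t$, that divides every short $h$-period of $X[0..5w)$. For $v=d\lfloor t/d\rfloor$, the prefix $X[0..v)$ has a short $h$-period, and the tracker holds a summary of $X[0..v)$ modulo $d$.*

*If it dies after time $10w$, it does so at a multiple of $d$ and keeps its last summary. It uses $O(k\log n+\log^2 n)$ space from time $4w$ on, and only $O(\log n)$ before. It takes $O(tk\log^3 n)$ time to reach time $t$.*

*Proof.* The tracker works in three phases. If it gives up before time $10w$, it counts as dead at time $10w$.

**Phase 1: generators.** Store $\Phi(4w)$. Consider the positions in $[1..w]$ accepted for length $4w$, and keep each one that changes the gcd of those accepted so far. By time $5w$, this gives $O(\log n)$ *generators*. They are $8h$-periods of $X[0..4w)$, and their gcd divides every short $h$-period of $X[0..5w)$.

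Next, let $\rho\in[1..w]$ be the first position accepted for length $5w$. We learn it at time $t_0=5w+\rho$, and it is an $8h$-period of $X[0..t_0)$. If there is no such position, the tracker dies, in accordance with item 1.

**Claim 3.9.** *If $X[0..10w)$ has a short $h$-period $p$, then $\rho$ is a $24h$-period of $X[0..t_0+4\rho)$.*

*Proof.* The filter accepts $p$ for length $5w$, so $\rho\le p$. Let $q=p\lceil4\rho/p\rceil$. Then $4\rho\le q\le5w$. Since $\lceil4\rho/p\rceil\le4$, the integer $q$ is a $4h$-period of $X[0..10w)$.

Let $t_0\le i<t_0+4\rho\le10w$. Then $0\le i-q-\rho$ and $i-q<t_0$. If $X[i]\ne X[i-\rho]$, then two consecutive characters differ in the sequence
$$X[i],\quad X[i-q],\quad X[i-q-\rho],\quad X[i-\rho].$$
The three consecutive pairs differ for at most $4h$, $8h$, and $4h$ values of $i$, respectively. Together with the at most $8h$ mismatches before $t_0$, this gives $24h$. ∎

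**Phase 2: building a summary.** This phase ends before time $t_0+4\rho$. If it ever finds that $\rho$ is not a $24h$-period of the current prefix, the tracker dies. Claim 3.9 justifies this.

Let $t=\rho\lceil t_0/\rho\rceil+\rho<t_0+2\rho$. Record $\Phi(t-\rho)$ and $\Phi(t)$ as they arrive. Lemma 3.7 gives $\mathsf{MI}_\rho(X[0..t))$ and $\Phi(\rho)$. Set $d=\rho$, and use Fact 3.3 to start an index of $X[0..4w)$ with $\mathcal P=\{\rho\}$. Lemma 3.4 extends it to a summary of $X[0..t)$.

We maintain the invariant that $d=\gcd\mathcal P$ divides the current time $t$ and that we have a summary of $X[0..t)$ modulo $d$. For each generator $\delta$ not divisible by the current $d$, do the following.

1. Read $d$ more characters. Record $\Phi(x)$ and $\Phi(y)$ for the positions $x,y\in[t..t+d)$ with $x\equiv\delta$ and $y\equiv4w-\delta\pmod d$.
2. Obtain $\Phi(t+d-\rho)$ from a cursor started at $0$. Use it, $\Phi(\rho)$, and $\Phi(t+d)$ to compute $\mathsf{MI}_\rho(X[0..t+d))$. Set $t\gets t+d$, and extend the index of $X[0..4w)$ to $X[0..t)$ by Lemma 3.4.
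3. Move cursors from $x$ to $\delta$ and from $y$ to $4w-\delta$. Together with $\Phi(4w)$, they give $\mathsf{MI}_\delta(X[0..4w))$.
4. Insert $\delta$ into $\mathcal P$, and set $d\gets\gcd(d,\delta)$. Restore the invariant by Lemmas 3.4 and 3.5(1), using $\Phi(\rho)$.

Each iteration at least halves $d$, so the iterations read fewer than $2\rho$ characters in total. The final $d$ divides all the generators, as item 2 requires.

**Phase 3: tracking.** Keep the index reached at the end of Phase 2 as a fixed base. At that time, and at each later multiple $t$ of $d$, we find the smallest short $h$-period $\pi$ of $X[0..t)$. It is a multiple of $d$ and never decreases, so we start with $\pi=d$ and increase it by $d$ after each failed test.

A test uses $\Phi(t)$ and two cursors, at $\pi$ and $t-\pi$. Both positions lie within the previous summary. If $\pi$ exceeds $w$, the tracker dies. Otherwise Lemma 3.4, applied to the base and $\mathsf{MI}_\pi(X[0..t))$, gives the new summary.

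**Complexity.** We store the generators and $O(1)$ sketches, indexes, and cursors. Phase 2 makes $O(\log n)$ cursor sweeps, each costing $O(wk\log^2 n)$. Phase 3 makes $O(t/d)$ tests and cursor moves, each costing $O(k\log^3 n+d\log^2 n)$. ∎

To find the $k$-periods $p\le w_0$, run a tracker on $T$ with width $w_0$ and threshold $k$. If it is dead at time $n$, there are none. Otherwise they are multiples of its modulus $d$. Since $n-d\ge10w_0$, we know $d$ in time to store $\Phi(n-d)$. Cursors started at $0$ and $n-d$ then give $\Phi(p)$ and $\Phi(n-p)$ for $p=d,2d,\dots$, and we compare $T[0..n-p)$ with $T[p..n)$.

### 3.4 The algorithm for long periods

A *bundle* is one of two objects.

- A single sketch $\Phi_T(x)$. It *covers* $x$.
- A summary of some $T[u..v)$ modulo $d$, together with one sketch $\Phi_T(x)$, where $u\le x\le v$. It *covers* every $x'\in[u..v]$ with $x'\equiv x\pmod d$.

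A bundle takes $O(k\log n)$ bits, and a cursor retrieves $\Phi_T$ at the positions it covers.

**Lemma 3.10.** *Let $I\subseteq[1..n-u]$ be an interval of at most $w$ integers, and let $e(p)=\alpha p+\beta$ for integers $\alpha\ne0$ and $\beta$. Suppose that $u+11w\le e(p)\le n$ and $e(p)-p=O(w)$ for all $p\in I$. By time $e^*=\max_{p\in I}e(p)$, we can compute $O(1)$ bundles that cover $e(p)$ for every $k$-period $p\in I$ of $T$.*

*The procedure takes $O(wk\log^3 n)$ time and adds $O(1)$ lengths of order $w$ to the filters. It uses $O(k\log n+\log^2 n)$ space during the time ranges $[4w..O(w)]$ and $[u+4w..e^*]$, and $O(\log n)$ working space at other times.*

*Proof.* We run two trackers with width $w$.

- The *first tracker* runs on $T$ with threshold $16k$, until time $\max_{p\in I}(e(p)-p)$. We retain only its time of death $b$, with $b=\infty$ if it survives. A finite $b$ is given as a length to the filter with threshold $k$.
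- The *second tracker* runs on $T[u..n)$ with threshold $18k$, until $T[0..e^*)$ has been read. Let its latest summary be that of $T[u..v)$.

Denote their moduli, when defined, by $d_1$ and $d_2$.

Let $L=u+5w-\min I\ge5w$. The filter with threshold $k$ accepts some positions of $I$ for length $L$, all before time $u+6w$. They include all $k$-periods of $T$ in $I$, so we may assume that there is at least one. Store the first accepted position $p_0$ and the gcd $g$ of the differences between accepted positions. Put
$$E=\{e(p):p\in I,\ p\equiv p_0\!\!\pmod g\},$$
with $E=\{e(p_0)\}$ if only one position is accepted.

By Observation 3.1, each difference between accepted positions is a $16k$-period of both $T[0..5w)$ and $T[u..u+5w)$. Hence the elements of $E$ are congruent modulo $d_1$ and modulo $d_2$. We store the following bundles.

- **(A)** $\Phi(e(p))$ for a position $p\in I$ accepted for length $b$, if $p+b\le e(p)$. There is at most one such position, since two would give a $16k$-period of $T[0..b)$ smaller than $w$.
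- **(B)** The final summary of the second tracker together with $\Phi(\min E)$, if $\min E\le v$. This covers all elements of $E$ up to $v$.
- **(C)** The sketches at the first two elements of $E$ larger than the final $v$. Whenever $v$ increases, it becomes the current time, so we discard these sketches and start recording again.

Let $p\in I$ be a $k$-period of $T$. If $b\le e(p)-p$, then $p$ is accepted for length $b$, and (A) covers $e(p)$.

Otherwise the first tracker is alive at time $e(p)-p$. So $T[0..e(p)-p-d_1)$ has a $16k$-period in $[1..w]$. The string $T[p..e(p)-d_1)$ is within Hamming distance $k$ of this prefix, and therefore has an $18k$-period in $[1..w]$. So does its suffix $T[u..e(p)-d_1)$, which has length at least $10w$.

The second tracker is thus alive when $T[0..e(p)-d_1)$ has been read, and so $e(p)<v+d_1+d_2$. Distinct elements of $E$ are at least $\max(d_1,d_2)$ apart. Hence either $e(p)\le v$, or $e(p)$ is one of the first two elements of $E$ after $v$. It is covered by (B) or (C). The resource bounds follow from Lemma 3.8. ∎

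**Covering the positions $p\lfloor n/p\rfloor$.** Let $w_0<p\le n/2$. Then $2\le\lfloor n/p\rfloor\le10$, and $p\lfloor n/p\rfloor\ge\max(2p,n-p)\ge2n/3$. Put $w=\lfloor n/100\rfloor$. Split the range of $p$ into $O(1)$ intervals of at most $w$ integers, on each of which $\lfloor n/p\rfloor$ is constant. Since $u+11w\le2n/3$, Lemma 3.10 applies to each interval.

**Covering the positions $n-p$.** Write $n-p=u+y$, where $y\ge0$. For $y<16$, store the sketches directly. For each power of two $w$, split the positions $p\ge1$ with $16w\le y<32w$ into at most 16 intervals of at most $w$ integers. Apply Lemma 3.10 to each with $e(p)=n-p$. This is possible because $e(p)-p\le2y+1\le64w$.

This produces bundles at $\Theta(\log n)$ scales, so we merge them as we go. For each power of two $D\ge32$ with $u+11D\le n$, let
$$J_D=\{p\ge1:0\le n-p-u<D\}.$$
We replace the bundles that serve $J_D$ by a single bundle. By induction there are $O(1)$ of them: those from the previous merge (or the directly stored sketches), and those produced with $w=D/32$. All of them are ready before time $u+10D$.

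Run a tracker on $T[u..u+10D)$ with width $D$ and threshold $18k$. Consider the positions of $J_D$ that the filter with threshold $k$ accepts for length $11D$. They arrive during $[u+10D..u+11D]$ and include all $k$-periods of $T$ in $J_D$. Their differences are $16k$-periods of $T[u..u+10D)$ smaller than $D$.

Let $p_0$ be the first accepted position such that an old bundle covers $n-p_0$, and retrieve $\Phi(n-p_0)$. There are three cases.

- If there is no such position, $J_D$ contains no $k$-period, and we keep nothing.
- If the tracker is dead, $p_0$ is the only accepted position. We keep $\Phi(n-p_0)$.
- If the tracker is alive, all accepted positions are congruent modulo its modulus. Its summary and $\Phi(n-p_0)$ form a bundle that covers $n-p$ for each of them.

We then discard the old bundles. The merge takes $O(Dk\log^3 n)$ time.

**Reporting.** At time $n$, go through $p\in(w_0..n/2]$ in increasing order. Whenever both $n-p$ and $p\lfloor n/p\rfloor$ are covered, apply Lemma 3.7. Every $k$-period in this range is tested. Both positions are piecewise monotone in $p$ with $O(1)$ pieces, so each cursor travels a total distance of $O(n)$.

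### 3.5 Analysis

**Space.** Consider any time $t$. Every subroutine using more than $O(\log n)$ bits, and every bundle not yet discarded, belongs to a width of order $t$, $t-u$, or $n$. In particular, bundles produced with width $w$ are merged by time $u+352w$ unless $w=\Theta(n)$. There are only $O(1)$ such subroutines and bundles. Outside the filters, we therefore use $O(k\log n+\log^2 n+\Delta\log\sigma)$ space.

Each filter receives $O(1)$ lengths in each range $[2^j..2^{j+1})$, as Lemma 3.6 requires. We use implementation (a) when $k<\log^8 n$, and (b) otherwise. In the second case,
$$k^{2/3}\log^{14/3}n=(k\log n)^{2/3}(\log^{12}n)^{1/3}\le\min\{k\log^2 n,\ k\log n+\log^{12}n\}.$$
The stated space bound follows in both cases.

**Time.** The filters take $O(nk\log^4 n)$ time. The widths of all subroutines sum to $O(n)$, so the rest takes $O(nk\log^3 n)$ time.

**Error probability.** Filter (b) is w.h.p. correct for all pairs $(p,L)$ simultaneously, so its lengths may be chosen adaptively. Fix its randomness, which is independent of that of the sketches. The execution in which no sketch operation errs is then a fixed sequence of $n^{O(1)}$ operations on fixed strings. By a union bound, the actual execution coincides with it w.h.p. This proves Theorem 2.1. ∎

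## 4 Proof of Theorem 2.4

We give an algorithm that w.h.p. reports only $k$-edit periods, and that finds each one with constant probability. Running $O(\log n)$ independent copies in parallel then proves the theorem.

Apply Fact 2.5, and store the first $5k+6$ SLPs and the last one. If $m\le k+5$ or $1000k>n$, all of $T$ fits in the space bound, and we test each $p$ using Fact 2.6. Assume otherwise. Call $s$ *good* if it satisfies items 1–3 of Fact 2.5 for some $p\le n/2$ and $i$ with $\mathsf{ed}(T[0..i),T[p..n))\le k$.

For a good $s$, we have $i\ge n-p-k\ge p-k$. Since blocks are non-empty, $m-s\ge s-k$. In particular, $m-s\ge(m-k)/2\ge3$.

### 4.1 Reduction to a weighted string

Let $S$ be the string of length $\ell=m-2$ with characters $S[x]=(G_x,G_{x+1})$. Give $S[x]$ the weight $|B_{x+1}|\ge1$, and let $W(t)$ be the weight of $S[0..t)$. Put $N=n-|B_0|$, so that $W(\ell)=N-|B_{m-1}|$. We know $N$ from the start of $S$, but we do not know $\ell$.

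A character of $S$ occupies $\mu=\tilde O(k)$ words. Append a fingerprint of the whole character to each word. This gives $\mu$ parallel strings, and w.h.p. distinct characters differ in every one of them. We keep sketches and indexes for all $\mu$ strings, and add the total weight to each sketch.

Cursors, filter (a), and trackers now apply to $S$, with time and space multiplied by $\tilde O(k)$. None of them needs the length of the stream. From now on, $\Phi=\Phi_S$.

Let $h=2k+4$. Say that $s$ is *valid at $t$* if $s$ is an $h$-period of $S[0..t)$ and
$$|W(x)-W(x-s)-W(s)|\le k\quad\text{for all }s\le x\le t.$$
Validity can be decided from $\mathsf{MI}_s(S[0..t))$. By Fact 2.5, a good $s\ge1$ is valid at $\ell$. If $s'\le s$ are both valid at $t$, subtracting their inequalities gives
$$\big|W(x)-W(x-(s-s'))-(W(s)-W(s'))\big|\le2k\quad\text{for all }s\le x\le t.\tag{2}$$

Call $t\le\ell$ an *endpoint for $s$* if $\ell-s<t\le\ell-s+7k+2$. For a good $s\ge1$, validity and the inequality $|B_{m-1}|\le|B_{m-s-1}|+k$, which follows from (1), give
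$$W(\ell-s)\le N-W(s)+k,\qquad W(\ell-s+1)\ge N-W(s)-2k.\tag{3}$$
Since weights are positive integers, $t\le\ell$ is an endpoint for such an $s$ whenever
$$W(t)>N-W(s)+k\quad\text{and}\quad W(t-1)\le N-W(s)+5k.\tag{4}$$

**Evaluating a shift.** Suppose that at the end of the stream we have $\Phi(s)$ and $\Phi(t)$, where $s<\ell$ and $t$ is an endpoint for $s$. Compare $S[0..t)$ with $S[s..\ell)$, padded with dummy characters. If $s$ is an $h$-period of $S$, we obtain $\mathsf{MI}_s(S)$ and $S[\ell-s]$. These reveal $G_{m-s-1}$ and all unequal pairs of SLPs in the sum in (1). They also reveal $G_s$, or show that it equals $G_0$.

Using Fact 2.6, we find all $B''$ for which some $B'$ makes the right-hand side of (1) at most $k$. With doubling thresholds, and stopping once the sum exceeds $k$, this takes $\tilde O(k^2)$ time. We report the corresponding positions $p=|B_0|+W(s)-|B''|$ that lie in $[1..n/2]$. Each is a $k$-edit period, because the right-hand side of (1) is the cost of an alignment.

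It remains to obtain $\Phi(s)$ and the sketch at an endpoint, for every good $s$. The shift $s=0$ needs only $G_0$ and $G_{m-1}$. For $1\le s\le5k+1$, the stored SLPs give $\Phi(s)$, and $\ell$ is an endpoint.

For any $s$, define its *mark* $t(s)$ as the least $t$ with $W(t)>N-W(s)+3k$, or $\infty$ if there is none. Marks are non-increasing in $s$. Given $W(s)$, we recognise the mark of $s$ when it arrives. For a good $s\ge5k+2$, (3) and (4) show that $t(s)$ is finite and is an endpoint. In particular, $t(s)-s>\ell-2s\ge-k-2$.

Suppose that $t(s)-s<13$. Let $c$ be the least position with $2W(c)>N+3k$. If $s<c$ then $t(s)\ge c$, and if $s\ge c$ then $t(s)\le c$. So both $s$ and $t(s)$ are within $k+13$ of $c$. Using a sliding buffer, we store this part of $S$ and the sketch of the prefix preceding it.

Every remaining good $s$ satisfies $13w\le t(s)-s<26w$ for some power of two $w$.

### 4.2 The algorithm for one scale

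Fix $w$. Run a tracker on $S$ with width $w$ and threshold $2h$ until time $28w$, and keep its summary. Let $d$ be its modulus and $b$ its time of death, with $b=\infty$ if it survives. We also use filter (a) with threshold $h$, for the lengths $5w$ and, if it is finite, $b$.

For every interval $I=[a..a+w)$ with $w\mid a$, we run the procedure below during the times $[a..a+28w]$. When it finishes, we keep its results only if
$$t(a)-a\ge13w\quad\text{and}\quad t(a+w-1)-(a+w-1)<26w.$$
We also keep the results of procedures interrupted by the end of the stream. Since $t(s)-s$ is strictly decreasing where it is finite, $O(1)$ intervals are kept, including every interval that we need. In what follows, a good $s$ means one in $I$ with $s\ge5k+2$ and $13w\le t(s)-s<26w$.

At most one $s\in I$ is accepted for length $b$, by Observation 3.1(3) and Lemma 3.8(1). For it, we store $\Phi(s)$ and, if $t(s)\ge s+b$, also $\Phi(t(s))$. This handles every good $s$ with $t(s)-s\ge b$. From now on, we consider good $s$ with $t(s)-s<b$. If there are any, the tracker is alive at time $10w$.

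Let $s_0$ be the first position of $I$ accepted for length $5w$. Store $\Phi(s_0)$ and the mismatch information of this occurrence. The *candidates* are the positions $s\in I$ with $s\ge s_0$ and $s\equiv s_0\pmod d$. They include all good $s$, by Observation 3.1(3). For a candidate $s$, a cursor at $s-s_0$ and the stored mismatches give $\Phi(s)$, and hence $W(s)$.

Divide time into *rounds* $(x..x+d]$ with $x\equiv s_0\pmod d$, starting from the first such $x\ge a+11w$. A candidate $s$ is *live at $x$* if $x-s<b$ and $s$ is valid at $x$. We can test this with a cursor at $x-s$. A candidate that is not live never becomes live again.

At the start of a round, we *select* the smallest live candidate and the two largest live candidates whose marks exceed $x$. During the round, we record $\Phi$ at their marks. If $d<6k$, we instead store the whole round explicitly and regard all live candidates as selected.

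**Claim 4.1.** *A good $s$ is selected in the round containing its mark.*

*Proof.* Let $t=t(s)\in(x..x+d]$. The candidate $s$ is live at $x$. Suppose that it is not selected. Then $d\ge6k$, and there are live candidates $s_1<s<s_2<s_3$ with $t(s_3)>x$. The definition of marks gives
$$W(t)-W(x)>W(s_3)-W(s).$$
Let $\delta=s-s_1\ge d$, so that $t-\delta\le x$. Since $s$ is valid at $t$ and $s_1$ is valid at $x$,
$$W(t)-W(x)\le W(t-s)-W(x-s)+2k\le W(t-\delta)-W(x-\delta)+4k.$$
We have $t-x\le d\le s_2-s$ and $s_2\le t-\delta\le x$. Applying (2) to $s$ and $s_2$ at position $t-\delta$ therefore gives
$$W(t-\delta)-W(x-\delta)\le W(s_2)-W(s)+2k.$$
Together, these inequalities imply $d\le W(s_3)-W(s_2)<6k$, a contradiction. ∎

At the end $x'=x+d$ of a round, consider the selected candidates whose marks lie in that round.

- If one of them has $x'-s\ge b$, keep $\Phi(s)$ and $\Phi(t(s))$ permanently. Since $d\mid b$, such a candidate satisfies $b-d<t(s)-s\le b$. This happens for at most one candidate overall.
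- If some of them are live at $x'$, the smallest of these, $s'$, becomes the *reference candidate*, replacing the previous one. We store $\Phi(s')$, $\Phi(t(s'))$, and $\mathsf{MI}_{s'}(S[0..x'))$.

If the stream ends during a round, we keep everything recorded in that round.

Consider a good $s$. By Claim 4.1, either its two sketches are kept, or it is live at the end of the round containing its mark. In the second case, the final reference candidate $s'$ satisfies $s'\le s$, since later marks belong to smaller candidates. Both $s$ and $s'$ are valid at $t(s')$.

Put $t=t(s')-(s-s')$. Applying (2) at $t(s')$ and at $t(s')-1$ gives
$$W(t)>N-W(s)+k,\qquad W(t-1)\le N-W(s)+5k.$$
By (4), $t$ is an endpoint for $s$. To obtain $\Phi(t)$, use the stored mismatches to convert $\mathsf{sk}(S[s'..t(s')))$ into $\Phi(t(s')-s')$. Move a cursor from there to $t-s'$, which is possible because $d\mid s-s'$. Convert the result into $\mathsf{sk}(S[s'..t))$, and combine it with $\Phi(s')$.

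At the end of the stream, we evaluate all the stored pairs $(s,t)$, and the pairs just described for all candidates $s\ge s'$. We skip a pair if $t$ is not an endpoint for $s$.

**Complexity.** There are $O(\log n)$ scales. Each stores $O(1)$ objects of $\tilde O(k^2)$ bits at any time.

The selected candidates are found with $O(1)$ pointers that move monotonically through the candidates. Each pointer carries cursors at $s-s_0$ and $x-s$. Every liveness test either advances a pointer or is one of $O(1)$ tests in its round. One interval therefore needs $O(w/d)$ tests and cursor moves, which cost $\tilde O(wk^2)$ in total. Summing over intervals and scales gives $\tilde O(nk^2)$, and the final evaluations obey the same bound.

The results of all copies form $\tilde O(1)$ lists, each of which can be generated in non-decreasing order of $p$. We merge these lists and remove duplicates. This proves Theorem 2.4. ∎

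## References

- [BK23a] S. Bhattacharya, M. Koucký. Locally consistent decomposition of strings with applications to edit distance sketching. STOC 2023.
- [BK23b] S. Bhattacharya, M. Koucký. Streaming $k$-edit approximate pattern matching via string decomposition. ICALP 2023.
- [BKS23] G. Bathie, T. Kociumaka, T. Starikovskaya. Small-space algorithms for the online language distance problem for palindromes and squares. ISAAC 2023.
- [CGKKP20] T. M. Chan, S. Golan, T. Kociumaka, T. Kopelowitz, E. Porat. Approximating text-to-pattern Hamming distances. STOC 2020.
- [CKP19] R. Clifford, T. Kociumaka, E. Porat. The streaming $k$-mismatch problem. SODA 2019. Section numbers refer to arXiv:1708.05223.
- [EGAZ17] F. Ergün, E. Grigorescu, E. Sadeqi Azer, S. Zhou. Streaming periodicity with mismatches. APPROX/RANDOM 2017.
- [EGAZ20] F. Ergün, E. Grigorescu, E. Sadeqi Azer, S. Zhou. Periodicity in data streams with wildcards. Theory of Computing Systems, 2020.
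- [EJS10] F. Ergün, H. Jowhari, M. Sağlam. Periodicity in streams. APPROX/RANDOM 2010.
- [ES25] T. El Ghazi, T. Starikovskaya. Streaming periodicity with mismatches, wildcards, and edits. ISAAC 2025; arXiv:2509.14898.
- [GKP18] S. Golan, T. Kopelowitz, E. Porat. Towards optimal approximate streaming pattern matching by matching multiple patterns in multiple streams. ICALP 2018.
- [I17] T. I. Longest common extensions with recompression. CPM 2017.
- [JW13] T. S. Jayram, D. P. Woodruff. Optimal bounds for Johnson–Lindenstrauss transforms and streaming problems with subconstant error. ACM Transactions on Algorithms, 2013.
- [LV88] G. M. Landau, U. Vishkin. Fast string matching with $k$ differences. Journal of Computer and System Sciences, 1988.
- [PP09] B. Porat, E. Porat. Exact and approximate pattern matching in the streaming model. FOCS 2009.
- [Uzn26] P. Uznański. Small-space streaming Hamming approximation. arXiv:2611.24768, 2026.

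## A Proof of Lemma 3.6

### A.1 Implementation (a)

This is the algorithm of [CKP19], arranged to serve several prefixes at once. Add all powers of two to $\mathcal L$, and store $\Phi(L)$ for every $L\in\mathcal L$. To test $p$ for length $L$, it suffices to have $\Phi(p)$ at time $p+L$. For $L<8$, we keep the last eight prefix sketches.

Let $2\lambda\le L<4\lambda$, where $\lambda\ge4$ is a power of two. Only the $h$-mismatch occurrences of $P=X[0..\lambda)$ need to be tested. By induction, we find these together with their sketches and mismatch information.

Cut the positions into windows of length $\lambda/4$. For the first occurrence $x$ in a window, store $\Phi(x)$ and the mismatch information. For each later occurrence $x'$ in the window, insert $x'-x$ into an index of $P$, using Observation 3.1(3) and Fact 3.3. If there is a later occurrence, the sketches $\Phi(x)$, $\Phi(x')$ and the stored mismatches give $\Phi_P(x'-x)$. Lemma 3.5(1) then gives a summary of $P$ modulo the gcd $d$ of the differences.

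The window is complete before time $x+2\lambda$. At time $x+o+L$, for the offsets $o=0,d,2d,\dots$ in the window, a cursor supplies $\Phi_P(o)$. Together with the stored mismatches and $\Phi(x)$, this gives $\Phi(x+o)$.

For each $\lambda$, only $O(1)$ windows and cursors are needed at a time. They take $O(k\log n)$ space and $O(k\log^3 n)$ amortised time per character. Summing over $\lambda$ gives the stated bounds. ∎

### A.2 Implementation (b)

We use the residue sampling of [CGKKP20]. In place of the dictionary matcher of [GKP18], we give a simple matcher whose patterns arrive in the same stream as its texts.

**Sampling.** Let $Q=\Theta(k\log n)$, with a sufficiently large constant. A *trial* draws a uniform prime $q\in[Q..2Q]$ and a uniform residue $a_0$ modulo $q$. Put $\theta=\lceil q^{1/3}\rceil$, and define the sets of residues
$$A=\{a_0+i:0\le i<\theta\},\qquad B=\{a_0+i\theta:0\le i\le q/\theta\}.$$
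For each $p$, there is an $i\in[0..\theta)$, depending only on $p$ and $q$, such that $a=a_0+i$ satisfies $a+p\in B$ modulo $q$. This residue $a$ is uniform. The trial *fails on $(p,L)$* if $X[y]\ne X[y+p]$ for some $y<L$ with $y\equiv a\pmod q$.

If there are at most $h$ mismatches, the failure probability is at most $h/Q$. If there are more than $8h$, fix $8h$ of them. Two of these positions are congruent modulo $q$ with probability $O(\log n/Q)\le1/(8h)$. They therefore occupy at least $4h$ residues in expectation, and the failure probability is at least $2h/Q$.

Run $R=\Theta(\log^2 n)$ independent trials, and accept if at most $1.5Rh/Q$ of them fail. By Chernoff and union bounds, all decisions are correct w.h.p.

**Implementing a trial.** Let $X_c=X[c]X[c+q]\cdots$ for $0\le c<q$. At time $p+L$, we must decide whether the part of $X_a$ read by time $L$ is a suffix of the current $X_b$, where $b=(a+p)\bmod q$.

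We use Karp–Rabin fingerprints $\varphi(U)=\sum_iU[i]z^i$, for a random $z$ in a prime field of sufficiently large polynomial size. W.h.p., no two compared substrings collide, $z\ne0$, and $z^j\ne1$ for $1\le j\le n$. Maintain the current fingerprint of $X_c$ for every $c\in A\cup B$. For $a\in A$, also store the fingerprints of $X_a$ at all power-of-two lengths and at all times in $\mathcal L$.

It suffices to recover $\varphi(X_b[0..x))$ whenever the queried suffix starts at $x$ and matches. For suffixes of length at most four, we keep the most recent prefix fingerprints.

For $j\ge2$, a *$j$-hit* in $X_b$ is a pair $(a,x)$ with $a\in A$, $b+xq>a$, and $X_b[x..x+2^j)=X_a[0..2^j)$. The inequality ensures that the fingerprint of $X_a[0..2^j)$ is available when the hit ends. We show how to recover $\varphi(X_b[0..x))$ for a $j$-hit during the next $2^j$ characters of $X_b$. By induction, this detects all $(j+1)$-hits and answers all queries with lengths in $(2^j..2^{j+1}]$.

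Cut each $X_b$ into windows of length $2^{j-2}$. For each of the $O(1)$ most recent windows, store its first $j$-hit $(a,x)$ and $\varphi(X_b[0..x))$. Every $j$-hit $(a',x')$ in the window, including the first, has an *offset* $o=x'-x$. Since $X_a[0..o)=X_b[x..x')$, we can compute $\varphi(X_a[0..o))$ when the hit is found.

Record this offset in a table entry indexed by $(j,a,a')$ and **shared by all $b\in B$**. The entry keeps only:

- the smallest and largest recorded offsets, $o_1$ and $o_2$;
- the gcd $g$ of the differences between recorded offsets;
- the fingerprints $\varphi_1=\varphi(X_a[0..o_1))$ and $\varphi_2=\varphi(X_a[0..o_2))$.

The string $Z=X_{a'}[0..2^{j-1})$ occurs in $X_a[0..2^j)$ at every recorded offset. Differences between these offsets are thus exact periods of $Z$ smaller than $|Z|/2$. If $o_1<o_2$, the Fine–Wilf theorem shows that $g$ is a period of $Z$. Hence $X_a[o_1..o_2)$ is a power of a string of length $g$. For every $o\in[o_1..o_2]$ with $o\equiv o_1\pmod g$, it follows that
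$$\varphi(X_a[0..o))=\varphi_1+(\varphi_2-\varphi_1)\,\frac{z^{o-o_1}-1}{z^{o_2-o_1}-1}.$$
If $o_1=o_2$, the only recorded offset has its fingerprint stored directly.

To process a pair $(a',x')$, look up the first hit $(a,x)$ in its window and the entry $(j,a,a')$. If the entry yields $\varphi(X_a[0..x'-x))$, combine it with $\varphi(X_b[0..x))$ to obtain $\varphi(X_b[0..x'))$. Otherwise $(a',x')$ is not a hit. A fingerprint recovered in this way is always correct, and recovery succeeds for every hit.

**Complexity.** A trial stores $O((|A|^2+|B|)\log n)=O(q^{2/3}\log n)$ words. Over all trials, this is $O(k^{2/3}\log^{14/3}n)$ bits. Each character causes $O(\theta\log n)$ tests per trial, each taking $O(\log n)$ time. The total per character is $O(k^{1/3}\log^{13/3}n)$, which is $O(k\log^4 n)$ for $k\ge\log^8 n$. ∎

## B Proof of Theorem 2.2

We use a standard augmented indexing argument; see, for example, [JW13]. Suppose that the first half of $T$ encodes independent uniform values $z_1,\dots,z_r\in[0..M)$, where $2\le M\le\sqrt n$. Suppose also that for all $i$ and $y$ there is a second half, depending only on $i,y,z_1,\dots,z_{i-1}$, for which the correct output reveals whether $z_i=y$.

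Given $z_1,\dots,z_{i-1}$ and the memory state at time $n/2$, we can try every $y$ and recover $z_i$ with error probability at most $M/n\le n^{-1/2}$. By Fano's inequality and the chain rule, the state has $\Omega(r\log M)$ bits. We give two such encodings.

**The term $k\log(\sigma n/k)$.** Let $r=k+1$ and $\lambda=\lfloor n/(2r)\rfloor\ge2$. The first half consists of $r$ segments of length $\lambda$, padded with zeros. Segment $i$ has exactly one non-zero character, whose position and value encode $z_i$. We can take $M=\min\{\lambda(\sigma-1),\lfloor\sqrt n\rfloor\}$, so $\log M=\Omega(\log(\sigma n/k))$.

The second half is zero except in segment $i$, which encodes $y$. The other segments contribute exactly $k$ mismatches. Thus $n/2$ is a $k$-period if and only if $z_i=y$.

**The term $\Delta\log\sigma$.** Let $r=\lfloor\min\{\Delta,n/4\}\rfloor$ and $M=\min\{\sigma,\lfloor\sqrt n\rfloor\}$. The first half is $0^{n/2-r}z_1\cdots z_r$. The second half is
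$$0^{r-i}\,1^k\,0^{n/2-r-k}\,z_1\cdots z_{i-1}\,y.$$
Then $p=n/2+r-i\le n/2+\Delta$ is a $k$-period if and only if $z_i=y$.

The larger of the two bounds is at least half their sum, which proves the theorem. ∎
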